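\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mix}{t_{\mathrm{mix}}}
\newcommand{\rel}{t_{\mathrm{rel}}}
\newcommand{\dsep}{d_{\mathrm{sep}}}
\newcommand{\dsepc}{d_{\mathrm{sep}}^{\mathrm{c}}}
\newcommand{\dc}{d^{\mathrm{c}}}
\newcommand{\PL}{P_{\mathrm{L}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\girth}{\mathrm{girth}}
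\newcommand{\eps}{\epsilon}

\begin{document}

\title{Short proofs of sensitivity of mixing times and cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hermon and Peres showed that a sequence of lazy reversible chains may exhibit
separation cutoff while its continuous-time version does not. We give a short proof,
in which their large deviation analysis is replaced by the fact that a discrete-time
chain covers distance at most $t$ in $t$ steps. The same argument shows that the
converse implication also fails, which answers a question of theirs.

We also obtain their two theorems on bounded degree graphs from a single
construction: the product condition does not imply pre-cutoff, and perturbing the edge
weights or lumping pairs of vertices may increase the mixing time by a factor of
$\Theta(\log|V|)$. For the first of these we reach the optimal range of parameters.
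\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,P,\pi)$ be a finite irreducible reversible Markov chain. Its \emph{lazy}
version has transition matrix $\PL:=\frac12(I+P)$, and its \emph{continuous-time}
version has heat kernel $H_t:=e^{t(P-I)}$. For the lazy chain, the worst-case
\emph{total variation} and \emph{separation} distances are
\[
d(t):=\max_x\|\PL^t(x,\cdot)-\pi\|_{\TV},\qquad
\dsep(t):=1-\min_{x,y}\PL^t(x,y)/\pi(y).
\]
Putting $H_t$ in place of $\PL^t$ defines $\dc(t)$ and $\dsepc(t)$. All four functions
are non-increasing. We set $\mix(\eps):=\inf\{t:d(t)\le\eps\}$ and $\mix:=\mix(1/4)$,
and write $\rel$ for the inverse of the spectral gap of $\PL$. See \cite{LPW} for
background.

\medskip

In \cite{HP}, Hermon and Peres proved three theorems showing that mixing times and
cutoff can be altered by seemingly harmless changes to a chain. The purpose of this
note is to give simpler proofs of all three. We keep their numbering.
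\begin{itemize}
\item[(1)] Theorem \ref{thm:1}, on lazy versus continuous time, is proved in
\S\ref{s:1}. The only limit theorem needed is the weak law of large numbers.
\item[(2)] Theorems \ref{thm:2} and \ref{thm:3}, on bounded degree graphs, are read off
from one family of graphs and one proposition about a walk on a tree.
\end{itemize}
No result of \cite{HP} is used. Beyond textbook facts we need only the existence of
cubic expanders of logarithmic girth and the subadditive ergodic theorem, and neither
is needed for Theorem \ref{thm:1}.

\subsection{The moral of the proofs}
Suppose that one state $z$ carries almost all of the stationary mass. Then for
$x,y\neq z$, a single trajectory from $x$ to $y$ which avoids $z$ already makes the
transition probability much larger than $\pi(y)$. In continuous time such a trajectory
can be followed in any positive time. In discrete time it takes at least as many steps
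as it has edges. The lazy chain therefore has a deterministic deadline which the
continuous-time chain does not feel, and this deadline produces cutoff.

In the bounded degree examples the mixing time is the time spent in certain traps. The
traps are placed so that this time is subadditive along the trajectory. Its
concentration, and hence cutoff, then requires no correlation estimates.

\subsection{Cutoff and pre-cutoff}
A sequence of chains exhibits (total variation) \emph{cutoff} if
$\mix^{(n)}(\eps)/\mix^{(n)}(1-\eps)\to1$ for every $\eps\in(0,1/2)$. It exhibits
\emph{pre-cutoff} if the $\limsup$ of this ratio is bounded uniformly in $\eps$.
Separation cutoff and cutoff in continuous time are defined in the same way from the
other three distances.

Chen and Saloff-Coste \cite{CS} proved that, when the mixing times diverge, the lazy
chains exhibit total variation cutoff if and only if the continuous-time chains do.
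For separation neither implication holds.

\begin{maintheorem}\label{thm:1}
\begin{itemize}
\item[(a)] There is a sequence of reversible chains whose lazy versions exhibit
separation cutoff, while their continuous-time versions exhibit cutoff neither in
separation nor in total variation.
\item[(b)] There is a sequence of reversible chains whose continuous-time versions
exhibit separation cutoff, while their lazy versions do not.
\end{itemize}
In both cases the mixing and separation times of the $n$th chain are $\Theta(n)$.
\end{maintheorem}

Part (a) is \cite[Theorem 1]{HP}. Part (b) gives a negative answer to the question
posed after that theorem.

\medskip

The \emph{product condition} is the requirement $\rel^{(n)}=o(\mix^{(n)})$. It is
necessary for pre-cutoff \cite[Ch.~18]{LPW}. Lubetzky asked whether it is also
sufficient for lazy simple random walks (LSRW) on bounded degree graphs. Theorem
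\ref{thm:2} below contains the negative answer found in \cite{HP}.

\subsection{Perturbations of edge weights and lumping}
A \emph{network} is a connected graph with positive edge weights $c_{x,y}=c_{y,x}$. It
defines a reversible chain with $P(x,y)=c_{x,y}/c_x$ and $\pi(x)\propto c_x$, where
$c_x:=\sum_yc_{x,y}$. A graph $G$ is a network with unit weights, and $\mix(G)$ and
$\rel(G)$ refer to the lazy walk. An \emph{$o(1)$-perturbation} of a sequence of graphs
assigns weights in $[1,1+\delta_n]$ to the edges of the $n$th graph, where
$\delta_n\to0$. To \emph{lump} a set of vertices is to merge it into one vertex, adding
the weights of edges that become parallel.

\begin{maintheorem}\label{thm:2}
Let $f(n)\to\infty$ and $f(n)=o(\log n)$. There are bounded degree graphs
$G_n=(V_n,E_n)$ with the following properties.
\begin{itemize}
\item[(i)] $\girth(G_n)=\Theta(\mix(G_n))$.
\item[(ii)] The LSRWs satisfy the product condition and do not exhibit pre-cutoff.
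\item[(iii)] Some $o(1)$-perturbation multiplies the mixing time by $\Theta(f(|V_n|))$,
and the perturbed walks exhibit cutoff.
\end{itemize}
\end{maintheorem}

\begin{remark}
In \cite{HP} this is proved for $f(n)=o(\log n/\log\log n)$. The range above is the
largest possible. A bounded perturbation changes $\rel$ by a bounded factor, so under
(ii) the perturbed mixing time is $O(\rel(G_n)\log|V_n|)=o(\mix(G_n)\log|V_n|)$.
\end{remark}

\begin{maintheorem}\label{thm:3}
\begin{itemize}
\item[(a)] There are bounded degree graphs $G_n=(V_n,E_n)$ with
$\rel(G_n)=\Theta(\mix(G_n))$ such that, for every $\eps>0$, raising some edge weights
to $1+\eps$ multiplies the mixing time by $(c_\eps+o(1))\log|V_n|$ for some $c_\eps>0$.
The perturbed walks exhibit cutoff.
\item[(b)] Let $f(n)\to\infty$ and $f(n)=o(\log n)$. There are bounded degree graphs
$G_n=(V_n,E_n)$ with $\rel(G_n)=\Theta(\mix(G_n))$ for which some $o(1)$-perturbation
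multiplies the mixing time by $\Theta(f(|V_n|))$. The perturbed walks exhibit cutoff.
\item[(c)] There are bounded degree graphs $G_n=(V_n,E_n)$ for which lumping some pairs
of vertices multiplies the mixing time by $\Theta(\log|V_n|)$.
\end{itemize}
\end{maintheorem}

Part (c) is the answer given in \cite{HP} to a problem of Aldous and Fill
\cite[Open Problem 4.45]{AF}.

\subsection{An open problem}
Some transition probabilities in our examples for Theorem \ref{thm:1} tend to zero. It
is remarked in \cite{HP} that their example for part (a) can be converted into simple
random walks on bounded degree graphs. We do not treat that variant.

\begin{question}
Does Theorem \ref{thm:1}(b) hold for simple random walks on bounded degree graphs?
\end{question}

\subsection{Notation}
The letters $C$ and $c$ denote positive constants which may change from line to line.
We write $a\asymp b$ for $a=\Theta(b)$, and $a\sim b$ when $a/b\to1$. A subscript on
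$\Pr$ or $\E$ indicates the initial state.

\section{Related Constructions}

The network of \S\ref{s:1} has two legs with an inward drift, as do the examples of
Hermon, Lacoin and Peres \cite{HLP}. From that paper we also take two ideas: separation
is governed by a sum of two hitting times, and a connection through states of small
mass shortens it. Destroying cutoff by offering two routes of different durations goes
back to Aldous (see \cite[Ch.~18]{LPW}). In \cite{HP} the legs meet at a state whose
mass is tuned to a suitable exponential scale, and the proof compares the large
deviations of the two hitting times in discrete and in continuous time. A nearly
deterministic drift is suggested there as an illustration. Our change is to send the
mass of the legs to zero and let the fast routes to $z$ leave the legs \emph{before}
they meet. A graph distance then takes the place of the rate functions.

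\medskip

The sensitivity of harmonic measure on a tree was exploited by Lyons \cite{Lyons} and
Benjamini \cite{Benjamini}. Ding and Peres \cite{DP} turned it into sensitivity of
mixing times by attaching traps to a tree that feeds into an expander. For later
developments see \cite{Hermon,HK}. Placing a trap at a vertex when every final segment
of its ancestral line is unbalanced is the idea of the proof of \cite[Theorem 3]{HP},
and we borrow it with a cruder threshold. A remark in \cite{HP} also proposes binary
trees as traps inside an expander of large girth. Theorem 2 is proved there by a
different construction, with stretched edges.

What we add is the use of subadditivity, a parameter $m$ which makes the same graphs
serve for Theorem \ref{thm:2}, and a lumping which reproduces a perturbed network
exactly.

\section{Proof of Theorem \ref{thm:1}}\label{s:1}

\subsection{Preliminaries}
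Consider a finite network on $\Gamma\cup\{z\}$, where $\Gamma$ spans a connected
subgraph and $z$ has a loop of weight $W$. For $x,y\in\Gamma$ let $\dist(x,y)$ be their
distance \emph{inside} $\Gamma$. Put $\dist(x,y):=\infty$ if $z\in\{x,y\}$. Let $T_x$
and $\tau_x$ be the hitting times of $z$ for the lazy and the continuous-time chain
started at $x$. Their laws do not depend on $W$. Let $T_y'$ be a copy of $T_y$
independent of $T_x$.

\begin{lemma}\label{lem:heavy}
Fix an integer $t\ge1$ and let $W\to\infty$. Then
\begin{align}
\dsep(t)&\longrightarrow\max_{x,y:\ \dist(x,y)>t}\Pr[T_x+T_y'>t],\label{e:lazy}\\
\dsepc(t),\ \dc(t)&\longrightarrow\max_x\Pr[\tau_x>t].\label{e:cts}
\end{align}
\end{lemma}

\begin{proof}
In the limit $\pi(z)\to1$ and $z$ becomes absorbing. Hence
$\PL^u(y,z)\to\Pr[T_y\le u]$ and $H_t(y,z)\to\Pr[\tau_y\le t]$. This gives the claim
for $\dc$.

If $\dist(x,y)\le t$, then a path in $\Gamma$, padded with lazy steps, bounds
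$\PL^t(x,y)$ below by a positive number independent of $W$. As $\pi(y)\to0$, we get
$\PL^t(x,y)/\pi(y)\to\infty$. If $\dist(x,y)>t$, then every $t$-step trajectory from
$x$ to $y$ visits $z$. By the Markov property and reversibility,
\[
\frac{\PL^t(x,y)}{\pi(y)}
=\sum_{i=0}^t\Pr[T_x=i]\,\frac{\PL^{t-i}(y,z)}{\pi(z)}
\longrightarrow\Pr[T_x+T_y'\le t].
\]
This proves \eqref{e:lazy}.

In continuous time a path of any length can be followed in time $t$ with positive
probability. So $H_t(x,y)/\pi(y)\to\infty$ for \emph{all} $x,y\in\Gamma$. For the
remaining pairs, $H_t(z,x)/\pi(x)=H_t(x,z)/\pi(z)\to\Pr[\tau_x\le t]$.
\end{proof}

\subsection{Proof of part (a)}
Let $\Gamma$ be the path
\[
a_{2n},\ldots,a_1,\ a_0=b_0,\ b_1,\ldots,b_{2n}.
\]
Give the edges $\{a_i,a_{i-1}\}$ and $\{b_i,b_{i-1}\}$ weight $M^{-i}$. Join $z$ to
$a_0$ by an edge of weight $1$, and to each of $a_n$ and $b_n$ by an edge of weight
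$M^{-n}$.

As $M\to\infty$, the transition probabilities from $\Gamma$ converge to those of the
following motion. Each jump goes one step towards $a_0$, except that from $a_n$ and
$b_n$ it goes to $z$ with probability $1/2$, and from $a_0$ it always goes to $z$. Let
$R_x$ be the number of jumps this motion needs to reach $z$ from $x$. Then
\begin{itemize}
\item for every $x$ we have $R_x\le2n+1$ and $\Pr[R_x\le n+1]\ge1/2$;
\item for $x\in\{a_{2n},b_{2n}\}$, $R_x$ equals $n+1$ or $2n+1$ with probability $1/2$
each.
\end{itemize}
For each $n$, choose first $M$ and then $W$ so large that, for all integers
$1\le t\le9n$, the three distances in Lemma \ref{lem:heavy} are within $1/n$ of the
right-hand sides of \eqref{e:lazy}--\eqref{e:cts} computed for this motion. Its jumps
are separated by independent waiting times, geometric of mean $2$ in the lazy case and
exponential of mean $1$ in continuous time. By Chebyshev's inequality,
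\[
T_x=2R_x+o(n)\quad\text{and}\quad\tau_x=R_x+o(n)
\]
in probability, uniformly in $x$. Let $t=\lfloor\alpha n\rfloor$ with $\alpha\in(0,9)$
fixed.

\medskip\noindent\textbf{The lazy chain.}
If $\alpha<4$, the pair $(a_{2n},b_{2n})$ takes part in \eqref{e:lazy}, since its
distance is $4n$. Its two hitting times add up to at least $4n-o(n)$, so
$\dsep(t)\to1$. If $\alpha>4$, only pairs containing $z$ take part. As $T_z=0$ and
$T_x\le4n+o(n)$, we get $\dsep(t)\to0$. Thus there is separation cutoff at time $4n$.

\medskip\noindent\textbf{The continuous-time chain.}
By \eqref{e:cts}, both $\dsepc(t)$ and $\dc(t)$ tend to $1$ for $\alpha<1$, to $1/2$
for $1<\alpha<2$, and to $0$ for $\alpha>2$. So in either distance the level $3/4$ is
reached at time $\sim n$ and the level $1/4$ at time $\sim2n$. There is no cutoff.\qed

\subsection{Proof of part (b)}
Make two changes to the network above. Delete the edge $\{a_n,z\}$. Next, separate
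$a_0$ from $b_0$, connect them by a path of $4n$ edges of weight $1/M$, and join every
vertex of this path to $z$ by an edge of weight $1$. Choose $M$ and $W$ as before.

Now $\dist(a_{2n},b_{2n})=8n$ and $R_{a_i}=i+1$. On the new path $R_x=1$, and on the
$b$-leg the law of $R_x$ is unchanged. By \eqref{e:cts}, the continuous-time chains
exhibit separation cutoff at time $2n$.

For the lazy chain take $t=\lfloor\alpha n\rfloor$ with $6<\alpha<8$. The hitting times
from $a_{2n}$ and $b_{2n}$ add up to $6n+o(n)$ or $8n+o(n)$, each with probability
tending to $1/2$. Hence $\dsep(t)\ge1/2-o(1)$. Conversely, any pair at distance greater
than $t$ has a member $y$ outside the $a$-leg. Then $R_y\le n+1$ with probability at
least $1/2$, while the other member needs at most $2n+1$ jumps. Hence $\dsep(t)\to1/2$
for all $\alpha\in(6,8)$, and there is no separation cutoff.

In both examples the lazy chain also has $\mix=\Theta(n)$. Indeed $d\le\dsep$, which is
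$o(1)$ at time $\lfloor 17n/2\rfloor$, while $\pi(z)\to1$ and $z$ cannot be reached
from $b_{2n}$ in $n$ steps.\qed

\section{Proof of Theorem \ref{thm:3}}\label{s:3}

\subsection{Preliminaries}
We quote two results.

\begin{theorem}[Morgenstern \cite{Morgenstern}]\label{thm:mor}
There are $c>0$ and a sequence of connected $3$-regular graphs of sizes $N\to\infty$
with spectral gap at least $c$ and girth at least $c\log N$.
\end{theorem}

\begin{theorem}[Kingman \cite{Kingman}]\label{thm:king}
Let $\zeta_1,\zeta_2,\ldots$ be i.i.d. Suppose that the variables
$Z_{i,j}=\varphi_{j-i}(\zeta_{i+1},\ldots,\zeta_j)$, $0\le i<j$, are non-negative and
integrable, and that $Z_{i,l}\le Z_{i,j}+Z_{j,l}$ for $i<j<l$. Then
$Z_{0,j}/j\to\inf_l\E[Z_{0,l}]/l$ almost surely.
\end{theorem}

Let $\cT$ be the $3$-regular tree, viewed as two infinite binary trees whose roots $o$
and $o'$ are joined by an edge. The \emph{depth} $|v|$ is the distance from $v$ to
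$\{o,o'\}$. Give the two children of each vertex the \emph{signs} $+1$ and $-1$. For
$\delta\ge0$, put weight $1+\delta$ on the edge from each vertex to its positive child,
and weight $1$ on all other edges. Let $c(v)$ be the total weight of the three edges at
$v$, and let $(Y_t)$ be the non-lazy walk on this network.

Each step of $Y$ leads to a child with probability at least
$\frac{2+\delta}{3+2\delta}>\frac12$. So the depth dominates a biased walk on
$\mathbb Z$, and with $\rho:=\frac{1+\delta}{2+\delta}<1$ we have:
\begin{itemize}
\item[(D1)] the depth ever falls $r$ below its initial value with probability at most
$\rho^r$;
\item[(D2)] for $a\ge|x|$, the last time $\sigma_a$ at which $|Y_t|=a$ satisfies
$\E_x\sigma_a\le C_\delta(a-|x|+1)$.
\end{itemize}
The constant $C_\delta$ is bounded for bounded $\delta$.

Call a word $w_1\cdots w_j$ in the letters $\pm1$ \emph{good} if for every $1\le i\le j$
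its last $i$ letters add up to at least $i^{2/3}$. The empty word is good. The property
that matters is that
\begin{equation}\label{e:suffix}
\text{every suffix of a good word is good.}
\end{equation}
For integers $m,K\ge1$, the \emph{word of} $v$ lists the signs at depths
$m,2m,3m,\ldots$ along the path from the root to $v$. Let $D$ be the set of vertices of
depth at most $K$ whose word is good, and let
\[
L_K:=\sum_{t\ge0}\ind\{Y_t\in D\}/c(Y_t).
\]

\begin{proposition}\label{prop:tree}
\begin{itemize}
\item[(i)] If $\delta=0$, then $\E_xL_K\le Cm$ for all $x,m,K$. Moreover,
$\Pr_o[L_K\ge rm/3]\ge2^{-r}$ for every integer $1\le r\le K/m$.
\item[(ii)] For fixed $\delta>0$ and $m$ there is $\theta\in(0,\infty)$ such that for
every $\eta\in(0,1)$, as $K\to\infty$,
\begin{equation}\label{e:lln}
\Pr_o[L_K<(1-\eta)\theta K]+\sup_x\Pr_x[L_K>(1+\eta)\theta K]\longrightarrow0.
\end{equation}
\end{itemize}
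\end{proposition}

\begin{proof}
(i) By Hoeffding's inequality, the fraction $q_j$ of good words among those of length
$j$ is at most $\exp(-j^{1/3}/2)$. The walk from $x$ visits a vertex at distance $l$ on
average $2^{1-l}$ times. The path from $x$ to any vertex consists of $i\ge0$ steps to a
vertex $x_i$ determined by $i$ (an ancestor of $x$, or the other root), followed by
$j\ge0$ steps away from the roots. By \eqref{e:suffix}, at most a fraction
$q_{\lfloor j/m\rfloor}$ of the $2^j$ descendants $j$ generations below $x_i$ lie in
$D$. Hence
\[
\E_xL_K\le\sum_{i,j\ge0}2^{-i-j}\,2^jq_{\lfloor j/m\rfloor}=2m\sum_{j\ge0}q_j\le Cm.
\]
By symmetry, the first vertex of depth $rm$ visited from $o$ has a word consisting only
of $+1$'s with probability $2^{-r}$. In that case its $rm$ ancestors lie in $D$, and
they have all been visited.

\medskip

(ii) Given the trajectory up to time $\sigma_a$, its continuation is a walk from
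$v=Y_{\sigma_a}$ conditioned to stay among the strict descendants of $v$. Viewed from
$v$, this law is the same for all $v$. Indeed, the subtrees are isomorphic, and the
weight of the third edge at $v$ cancels in the conditioning. Therefore the pieces
$\zeta_i$ of the trajectory between times $\sigma_{(i-1)m}$ and $\sigma_{im}$, each
viewed from its first vertex, are i.i.d. When $Y_0=x$ this holds for the pieces with
$(i-1)m\ge|x|$, and their law does not depend on $x$.

Let $Z_{i,j}$ be the sum of $1/c(Y_t)$ over those $t\in(\sigma_{im},\sigma_{jm}]$ for
which the word of $Y_t$, with its first $i$ letters deleted, is good. This is a function
of $\zeta_{i+1},\ldots,\zeta_j$ as in Theorem \ref{thm:king}. It is integrable by (D2)
and subadditive by \eqref{e:suffix}. So under $\Pr_o$ we have $Z_{0,j}/(jm)\to\theta$
almost surely, where $\theta:=\inf_j\E Z_{0,j}/(jm)<\infty$.

We check that $\theta>0$. Let $\kappa>0$ be the effective conductance from a vertex to
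infinity within its subtree. The conditioned walk crosses an edge of weight $w$ in its
first step with probability proportional to $w\kappa/(w+\kappa)$, which increases with
$w$. So the signs of $Y_{\sigma_1},Y_{\sigma_2},\ldots$, which form a ray, are i.i.d.\
with positive mean. Let $S_i$ be a sum of $i$ such signs. By the strong law there is $b$
such that, with positive probability, $S_i\ge i^{2/3}-b$ for all $i$. Prefixing $r$
positive signs, where $r-b\ge r^{2/3}$, shows that
$\beta:=\Pr[S_i\ge i^{2/3}\text{ for all }i]>0$. Reading words backwards, each
$Y_{\sigma_{jm}}$ has a good word with probability at least $\beta$. Thus
$\E Z_{0,j}\ge j\beta/(3+2\delta)$, and $\theta>0$.

For the second term in \eqref{e:lln}, put $i=\lceil|x|/m\rceil$ and
$J=\lceil K/m\rceil$. By \eqref{e:suffix},
\[
L_K\le\sigma_{im}+1+Z_{i,i+J}.
\]
Here $\E_x\sigma_{im}$ is bounded uniformly in $x$ by (D2), and $Z_{i,i+J}$ has the law
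of $Z_{0,J}$ under $\Pr_o$. For the first term put $J=\lfloor(1-\eta/2)K/m\rfloor$. By
(D1), with probability $1-o(1)$ the depth does not exceed $K$ before time
$\sigma_{Jm}$, and then $L_K\ge Z_{0,J}$. In both cases the claim follows from
$Z_{0,J}/(Jm)\to\theta$.
\end{proof}

\subsection{The construction}
Let $\cH$ be a graph of size $N$ from Theorem \ref{thm:mor}, and let
$k:=\lfloor\girth(\cH)/5\rfloor$. All limits are taken along this sequence. Fix an edge
$\{o,o'\}$ of $\cH$ and define depth as before. We identify the vertices of depth at
most $2k$ with those of $\cT$. Since $N\ge2^{\lfloor\girth(\cH)/2\rfloor}$, we have
\[
k\asymp\log N,\qquad4^k=o(N).
\]
Given $1\le m,K\le k$, let $s$ be the least number of the form $2^h-1$ with $s\ge k/m$.
Thus $k/m\le s\le3k/m$. The graph $G=G(m,K)=(V,E)$ is built in two steps.
\begin{itemize}
\item[Step 1:] To each $v\in D$ attach a \emph{trap}: a complete binary tree with $s$
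vertices, whose root is joined to $v$ by an edge.
\item[Step 2:] Attach single leaves to distinct vertices of depth $2k$ until
$|V|=N+4^k$.
\end{itemize}
Step 2 only serves to make $|V|$ independent of $m$ and $K$. It is possible for large
$k$, since Step 1 adds $O(k2^k)$ vertices and there are $2\cdot4^k$ vertices of depth
$2k$. The graph $G$ has maximal degree $4$ and the same girth as $\cH$.

Let $G^\delta$ be $G$ with weight $1+\delta$ on the edge from each vertex of depth less
than $2k$ to its positive child. Let $G^+$ be the unweighted graph obtained from $G$ by
attaching one more leaf to each vertex of $\cH$ of depth less than $2k$.

\medskip

Let $\cG$ be $G^\delta$ (with $\delta\ge0$) or $G^+$ (with $\delta=0$). From now on,
constants and $o(1)$ terms may depend on an upper bound for $\delta$, but not on $m$ or
$K$. Let $T_F$ be the time at which the lazy walk on $\cG$ hits
\[
F:=\{v\in\cH:|v|\ge2k\}.
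\]
If we record only its moves along edges of $\cH$, then until it hits $F$ we see the walk
$Y$ on $\cT$. Let $L$ be the part of the sum $L_K$ collected before $Y$ reaches depth
$2k$. By (D1),
\begin{equation}\label{e:L}
L\le L_K\quad\text{and}\quad\Pr[L\ne L_K]\le\rho^k.
\end{equation}
The following three routine lemmas are proved in \S\ref{s:app}.

\begin{lemma}\label{lem:rel}
We have $\rel(\cG)\asymp s$. If the traps are removed, the relaxation time is $O(1)$.
\end{lemma}

\begin{lemma}\label{lem:hit}
There is $C$ such that, uniformly in $t$,
\[
d(t+Ck)-o(1)\le\max_x\Pr_x[T_F>t]\le d(t)+o(1).
\]
\end{lemma}

\begin{lemma}\label{lem:time}
From any initial state outside $F$ we can write $T_F=U+U'$ with $U,U'\ge0$ and
\[
\E U'\le Ck,\qquad4sL\le\E[U\mid Y]\le(4s+C)L,\qquad\Var(U\mid Y)\le Cs^2L.
\]
\end{lemma}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] For all $m$ and $K$ we have $\mix(G)\asymp k$ and $\mix(G^+)\asymp k$.
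\item[(ii)] Let $m,K,\delta,\theta$ vary with $\cH$, with $\delta$ bounded. Suppose that
$s\to\infty$, that $\theta K/m\to\infty$, and that \eqref{e:lln} holds for every $\eta$.
Then the walks on $G^\delta$ exhibit cutoff, and $\mix(G^\delta)\sim4s\theta K$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Lemma \ref{lem:time} and Proposition \ref{prop:tree}(i) give
$\E_xT_F\le C(sm+k)=O(k)$ for every $x$. From $o$ we have $T_F\ge2k$. Apply Markov's
inequality and Lemma \ref{lem:hit}.

(ii) Note that $k\le sm=o(s\theta K)$. By \eqref{e:lln} and \eqref{e:L}, with
probability $1-o(1)$ we have $L\le2\theta K$, uniformly in the initial state. So Lemma
\ref{lem:time} and Chebyshev's inequality give $T_F=4sL+o(s\theta K)$ in probability.
By \eqref{e:lln} and \eqref{e:L} again, $T_F/(4s\theta K)$ is at most $1+o(1)$ in
probability, uniformly in the initial state, and it tends to $1$ from $o$. Apply Lemma
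\ref{lem:hit}.
\end{proof}

\subsection{Proof of part (a)}
Take $m=1$ and $K=k$, so that $s\asymp k$. By Lemma \ref{lem:rel} and Corollary
\ref{cor}(i), $\rel(G)\asymp k\asymp\mix(G)$. Fix $\eps>0$ and let $\theta$ be given by
Proposition \ref{prop:tree}(ii) for $\delta=\eps$. By Corollary \ref{cor}(ii), the walks
on $G^\eps$ exhibit cutoff and
\begin{equation}\label{e:k2}
\mix(G^\eps)\sim4\theta sk\asymp k^2.
\end{equation}
Pass to a subsequence along which $s/k$, $\mix(G)/k$ and $k/\log|V|$ converge. It does
not depend on $\eps$, and along it
$\mix(G^\eps)/\mix(G)=(c_\eps+o(1))\log|V|$.\qed

\subsection{Proof of part (b)}\label{s:b}
Put $f_*:=f(|V|)=f(N+4^k)$, so that $f_*\to\infty$ and $f_*=o(k)$. With Theorem
\ref{thm:2} in mind we allow any sequence of positive integers $(m_j)$. For $j\ge2$ let
\[
m=m_j,\qquad\delta=1/j,\qquad K=\lceil mf_*/\theta\rceil,
\]
where $\theta$ is given by Proposition \ref{prop:tree}(ii) for these $m$ and $\delta$.
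For fixed $j$ we have $K\to\infty$ and $K=o(k)$. So for all large $N$,
\begin{equation}\label{e:diag}
jm\le K\le k,\quad\text{and the left side of \eqref{e:lln} with $\eta=1/j$ is at most
$1/j$.}
\end{equation}
Let $j\to\infty$ with $N$ so slowly that \eqref{e:diag} remains true. Then $\delta\to0$,
$s\ge k/m\ge j$ and $f_*\le\theta K/m\le2f_*$. By Corollary \ref{cor}, the walks on the
$o(1)$-perturbations $G^\delta$ exhibit cutoff, and
\begin{equation}\label{e:ratio}
\mix(G^\delta)\asymp smf_*\asymp kf_*\asymp f(|V|)\,\mix(G).
\end{equation}
For part (b) take $m_j=1$. Then $\rel(G)\asymp s\asymp k\asymp\mix(G)$.\qed

\subsection{Proof of part (c)}
Take $m=1$ and $K=k$. The graph $G^+$ has maximal degree $5$ and $\mix(G^+)\asymp k$.
For each vertex $u$ of $\cH$ of depth less than $2k$, lump the extra leaf at $u$ with
the positive child of $u$. This doubles the weight of the edge from $u$ to that child
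and has no other effect. The lumped network is therefore exactly $G^\delta$ with
$\delta=1$. By \eqref{e:k2} its mixing time is $\Theta(k^2)$, and
$k\asymp\log|V(G^+)|$.\qed

\section{Proof of Theorem \ref{thm:2}}

Use the graphs of \S\ref{s:b} with $m_j=j$, so that $m\to\infty$. Property (iii) was
proved there, see \eqref{e:ratio}. Property (i) holds because
$\girth(G)\asymp k\asymp\mix(G)$. The product condition holds because
$\rel(G)\asymp s\asymp k/m=o(k)$.

It remains to rule out pre-cutoff. Fix $r\ge1$. By \eqref{e:diag}, eventually $rm\le K$.
Proposition \ref{prop:tree}(i) and \eqref{e:L} show that for the unperturbed walk from
$o$ we have $L\ge rm/3$ with probability at least $2^{-r}-o(1)$. On this event Lemma
\ref{lem:time} and Chebyshev's inequality give
\[
\Pr_o[U<2sL\mid Y]\le C/L=o(1),
\]
and $2sL\ge2rk/3$. Hence $\Pr_o[T_F>rk/2]\ge2^{-r}-o(1)$. Let $\eps=2^{-r-1}$. By Lemma
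\ref{lem:hit}, $\mix(\eps)\ge rk/2$ for all large $N$. On the other hand
$\mix(1-\eps)\le\mix(G)\le Ck$, with $C$ independent of $r$. As $r$ is arbitrary, there
is no pre-cutoff.\qed

\section{Appendix}\label{s:app}

An edge of a trap attached to $v$ has \emph{generation} $i\ge1$ if it is the $i$th edge
on a path from $v$. Such an edge separates at most $2^{1-i}s$ vertices from $v$. A leaf
may be regarded as a trap with $s=1$.

\subsection{Proof of Lemma \ref{lem:rel}}
Degrees and weights are bounded, so the variational formula for the spectral gap
\cite[Ch.~13]{LPW} gives
\[
\rel(\cG)\asymp\max_{g\text{ non-constant}}
\frac{\min_a\sum_x(g(x)-a)^2}{\mathcal E(g)},
\qquad\mathcal E(g):=\sum_e|\nabla g(e)|^2,
\]
where $|\nabla g(e)|$ is the difference of the values of $g$ at the ends of $e$. The
indicator of the trap at $o$ shows that $\rel(\cG)\ge cs$.

For the upper bound let $a$ be the mean of $g$ on $\cH$. Since $\cH$ is an expander,
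$\sum_{v\in\cH}(g(v)-a)^2\le C\mathcal E(g)$. If $e_1,e_2,\ldots$ is the path from $v$
to a vertex $x$ of a trap at $v$, then by the Cauchy--Schwarz inequality
\[
(g(x)-a)^2\le2(g(v)-a)^2+2\sum_i2^i|\nabla g(e_i)|^2.
\]
Sum this over all traps and leaves. An edge of generation $i$ appears at most
$2^{1-i}s$ times, and each $v$ at most $s+1$ times. Hence
$\sum_x(g(x)-a)^2\le Cs\,\mathcal E(g)$. Without the traps the same computation applies
with $s=1$.\qed

\subsection{Proof of Lemma \ref{lem:hit}}
There are $O(4^k)=o(N)$ vertices outside $F$, so $\pi(F)=1-o(1)$. The second inequality
follows from $d(t)\ge\pi(F)-\Pr_x[T_F\le t]$.

Let $\cG^\circ$ be $\cG$ without its traps. Its stationary law is within $o(1)$ of $\pi$
in total variation, and its relaxation time is $O(1)$. By the bound
$\mix(\eps)\le\lceil\rel\log(1/(\eps\pi_{\min}))\rceil$ \cite[Ch.~12]{LPW}, the walk on
$\cG^\circ$ is within $o(1)$ of equilibrium after $Ck$ steps, for a suitable integer
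$C$.

Started in $F$, the walks on $\cG$ and $\cG^\circ$ can be coupled to agree until they
reach depth $k$. In $Ck$ steps they begin at most $Ck$ excursions from $F$, and by (D1)
each reaches depth $k$ with probability at most $\rho^{k-1}$. So from every vertex of
$F$, the walk on $\cG$ is within $o(1)$ of $\pi$ at time $Ck$, and hence at all later
times. The strong Markov property at $T_F$ gives the first inequality.\qed

\subsection{Proof of Lemma \ref{lem:time}}
After arriving at a vertex $v$ of $\cH$, the walk spends a \emph{holding time} at $v$
and in the trees attached to $v$. This time ends with the next crossing of an edge of
$\cH$, and it is independent of which edge is crossed. So given $Y$, the holding times
are independent, each with a law depending only on its vertex.

During a holding time at $v$, the non-lazy walk enters each attached tree on average
$1/c(v)$ times. An excursion into a tree with $l$ vertices lasts on average $2l$ steps.
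Laziness doubles all means. So if $l(v)$ vertices are attached to $v$, the holding time
has mean
\[
2+4l(v)/c(v).
\]
Here $l(v)\in\{s,s+1\}$ for $v\in D$, and $l(v)\le1$ otherwise.

Inside a trap, the non-lazy walk needs on average at most $2\cdot2^{1-i}s$ steps to
cross an edge of generation $i$ towards $v$. Thus the expected remaining holding time is
$O(s)$ from every position. By the Markov property, the holding time at $v\in D$ has
second moment $O(s^2)$.

Let $U$ be the sum of the holding times at vertices of $D$ before $T_F$. The number of
its terms is $O(L)$, which gives the stated bounds on $\E[U\mid Y]$ and
$\Var(U\mid Y)$. The remainder $U'$ consists of the time needed to reach $\cH$, of mean
$O(s)=O(k)$, and of the other holding times. Each of those has mean $O(1)$, and by (D2)
their expected number is $O(k)$.\qed

\end{document}
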